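# Anomalous energy and stretch diffusion in 1D nonlinear lattices with on-site potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** An on-site potential destroys momentum conservation and is expected to make both energy and stretch diffuse normally. Gao, Li and Li found numerically that the stretch can violate this rule, while the energy obeyed it in all their lattices. We prove that both parts of the rule fail in homogeneous nearest-neighbor lattices with purely Hamiltonian dynamics. In the $\phi^4$ lattice the mean square displacement of stretch is bounded at every temperature. For a bounded rational on-site potential at its unbinding point, the Green–Kubo conductivity diverges. For every $\beta\in(0,2)$ there is a smooth on-site potential for which the mean square displacements of energy and stretch both grow as $t^{\beta+o(1)}$.

## I. Introduction

Simulations show a divergent thermal conductivity in the momentum-conserving Fermi–Pasta–Ulam lattice [1], and a finite one in the Frenkel–Kontorova (FK) and $\phi^4$ lattices [2,3]. The same distinction can be studied in equilibrium through the mean square displacement (MSD) of an energy fluctuation [4]. An MSD growing as $t^\beta$ corresponds to the heat conduction exponent $\alpha=\beta-1$ [5,6].

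Fluctuating hydrodynamics traces the anomaly to the joint conservation of energy, momentum and stretch [7]. Das and Dhar proposed a converse: if either momentum or stretch is not conserved, the remaining fields diffuse normally [8]. Gao, Li and Li tested this proposal [9]. They observed that the stretch MSD saturates in the $\phi^4$ and FK+$\phi^4$ lattices, but found normal energy diffusion in each of their models.

Other exceptions have been discussed. Tamaki, Sasada and Saito obtained anomalous conduction with a magnetic field and noise [10]. Yan, Ren and Li simulated a superdiffusive lattice with a conserved staggered momentum, and concluded that an on-site potential remains sufficient for normal conduction [11]. Anomalies with on-site potentials were reported numerically in Refs. [12,13], and those of Ref. [12] were disputed [14]. On the rigorous side, De Roeck, Huveneers and Olla proved subdiffusive upper bounds for disordered chains with sparse interactions [15]. We know of no earlier proof of divergent conductivity, or of an exact anomalous exponent, for a homogeneous nonlinear lattice with an on-site potential and Hamiltonian dynamics.

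We prove both here, together with the saturation observed in Ref. [9]. The mechanism uses the unbinding of a chain from a well with an inverse-square tail, whose statics is known [16,17]. At the transition the chain has long excursions, or bubbles, in which it is almost harmonic. Heuristically, a fraction $t^{-\gamma}$ of the sites lies in bubbles longer than $t$, and ballistic motion there gives an MSD of order $t^{2-\gamma}$. This picture is close to the Lévy–Lorentz gas [18] and to the enhanced conductance of denatured DNA models [19]. The proofs use only equilibrium estimates and assume no ergodicity.

Section II defines the MSDs and treats three lattices in turn. Section III states the conclusions and the remaining questions.

## II. Energy and stretch diffusion in lattices with on-site potential

We study the Hamiltonian

$$H=\sum_iH_i,\qquad H_i=\frac{p_i^2}{2}+\frac{D_{i-1}^2+D_i^2}{4}+U(q_i),\qquad D_i=q_{i+1}-q_i, \tag{1}$$

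with $U$ smooth and $U(q)\ge-C(1+|q|)$. We set the temperature to one. Replacing $U$ by $TU(q/\sqrt T)$ transfers each result to temperature $T$. Constants $c,C>0$ do not depend on time or length scales, and $\asymp$ denotes two-sided bounds with such constants. We write $\omega(q)=1/(1+q^2)$.

Let $K$ denote both the standard Gaussian density and convolution with it. Suppose that, after adding a constant to $U$, there is a function $\psi>0$ with

$$\psi=e^{-U}K\psi,\qquad Z=\int\psi\,K\psi\,dq<\infty. \tag{2}$$

It defines a translation-invariant Gibbs state $\langle\cdot\rangle$. The momenta are independent standard Gaussians, independent of the positions, and $(q_0,\dots,q_\ell)$ has density

$$Z^{-1}\psi(q_0)\prod_{i=0}^{\ell-1}K(D_i)\prod_{i=1}^{\ell-1}e^{-U(q_i)}\;\psi(q_\ell). \tag{3}$$

The positions form a reversible Markov chain with stationary law $\pi=Z^{-1}\psi K\psi\,dq$ and transition operator $Pf=K(\psi f)/K\psi$. Since $K$ is positive definite, $0\le P\le1$ on $L^2(\pi)$. The Dirichlet form is

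$$\mathcal E(f)=(f,(1-P)f)_\pi=\frac1{2Z}\iint\psi(q)K(q-q')\psi(q')[f(q)-f(q')]^2dq\,dq'.$$

Let $L$ be the time derivative along Hamilton's equations. Then $LD_i=p_{i+1}-p_i$ and $LH_i=j_{i-1}-j_i$, where $j_i=-(p_i+p_{i+1})D_i/2$. Up to a sign and boundary terms, the total currents are $\sum_iI_i$, with

$$I_i=c_ip_i,\qquad c_i=1\ \ \text{(stretch)},\qquad c_i=-\tfrac12(D_{i-1}+D_i)\ \ \text{(energy)}.$$

Draw the initial data from the Gibbs state, evolve particles $1,\dots,N$, and keep the others fixed. This flow is global and preserves the state. We define the MSDs $M_D$ and $M_E$ as the Helfand moments [5]

$$M(t)=\lim_{N\to\infty}\frac1N\Big\langle\Big(\int_0^t\sum_{i=1}^NI_i(s)\,ds\Big)^2\Big\rangle. \tag{4}$$

The square roots of these finite-volume quantities are uniformly Lipschitz in $t$, so subsequential limits exist. **All results hold for every such limit.**

When current correlations decay fast enough in space to sum by parts, the continuity equations give the usual identity [6]

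$$M(t)=\sum_ii^2\,[C(i,t)-C(i,0)],$$

where $C$ is the energy or stretch covariance. Thus $M$ is the growth of the MSD considered in Ref. [9], without the normalization by $C(0,0)$. The running Green–Kubo conductivity is $\kappa(t)=M_E(t)/2t$. We also use

$$\overline M(t)=\frac1t\int_0^tM(s)\,ds,\qquad m(t)=\frac1t\int_0^t\sqrt{M(s)}\,ds.$$

Jensen's inequality gives $m^2\le\overline M$. By stationarity $\sqrt M$ is subadditive, so $\sqrt{M(t)}\le2m(t)$.

For a local observable $X\in L^2$ with translates $\tau_iX$, define the seminorm

$$\|X\|_*^2=\limsup_{N\to\infty}\frac1N\Big\langle\Big(\sum_{i=1}^N\tau_iX\Big)^2\Big\rangle .$$

Translates of $X$ differ from $X$ by a term of seminorm zero. If $B$ is even in each momentum separately, the translates of $p_nB$ are orthogonal, and

$$\|p_nB\|_*=\|p_nB\|_2. \tag{5}$$

The following lemma is a finite-time form of the Mazur-type method of almost conserved quantities [20–22].

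**Lemma 1.** *Let $F,G$ be smooth local observables with $F,G,LF,LG\in L^2$. Then*

$$\sqrt{M(t)}\le2\|G\|_*+t\|I_0-LG\|_*, \tag{6}$$

$$\sum_i\langle I_iF\rangle\le\frac{\sqrt{M(t)}}t\|F\|_*+m(t)\|LF\|_*. \tag{7}$$

*Proof.* Sum only over translates supported well inside $[1,N]$. The omitted terms are $O(1)$ in $L^2$ and disappear in the limit. Integrating $I_0=LG+(I_0-LG)$ in time gives (6).

For (7), let $\mathbf I,\mathbf F$ be the sums divided by $\sqrt N$, and put $\mathbf S(t)=\int_0^t\mathbf I\,ds$. Stationarity gives

$$\langle\mathbf S(t)\mathbf F(t)\rangle=t\langle\mathbf I\mathbf F\rangle+\int_0^t\langle\mathbf S(s)\,L\mathbf F(s)\rangle\,ds.$$

Apply Cauchy–Schwarz and let $N\to\infty$. The sum in (7) is finite because $\langle I_iF\rangle=0$ unless $F$ depends on $p_i$. ∎

### A. $\phi^4$ and combined (FK+$\phi^4$) lattices

We begin with confining potentials. The following class contains both lattices, at every temperature.

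**Theorem 1.** *Suppose $U$ is bounded below and $\int(1+q^2+U'^2)e^{-U}dq<\infty$. Then $S=\sum_i\mathrm{Cov}(q_0,q_i)$ is finite, and*

$$\sup_tM_D(t)\le4S,\qquad\liminf_{t\to\infty}\overline M_D(t)>0.$$

*Proof.* The transfer operator $\mathcal T=e^{-U/2}Ke^{-U/2}$ is Hilbert–Schmidt with a positive kernel. Its top eigenvalue is therefore simple and isolated, with a positive eigenfunction $f$. Shift $U$ to make this eigenvalue one. Then $\psi=e^{-U/2}f$ solves (2), and $P$ is unitarily equivalent to $\mathcal T$.

Since $K\psi$ is bounded, $\pi\le Ce^{-U}dq$. The spectral gap now makes $S$ and $\|U'(q_0)\|_*$ finite; here $\langle U'\rangle=0$ by integration by parts. Taking $G=q_0-\langle q_0\rangle$ in (6) gives the upper bound. Taking $F=p_0$ in (7) gives $1\le2\sqrt S/t+m(t)\|U'(q_0)\|_*$, which gives the lower bound. ∎

### B. Inverse-square lattice

Next we take the bounded potential

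$$U(q)=\frac g{1+q^2}-\frac u{(1+q^2)^2},\qquad\frac38<g<\frac{35}8. \tag{8}$$

Put $\gamma=\sqrt{2g+1/4}-1\in(0,2)$ and $a=\gamma+1/2$, so that $g=a(a+1)/2$.

**Theorem 2.** *There is a critical depth $u_c=u_c(g)$ such that a Gibbs state (3) exists for every $u\ge u_c$. For $u>u_c$, $M_D$ is bounded. At $u=u_c$ and for large $t$,*

$$M_D(t)\asymp t^{2-\gamma},\qquad\overline M_E(t)\ge c\,t^{2-\gamma}.$$

*In particular, for $3/8<g<15/8$ the Green–Kubo conductivity at $u_c$ diverges: the time average of $\kappa$ over $[0,t]$ is at least $c\,t^{1-\gamma}$.*

The last assertion follows from the bound on $\overline M_E$, because $\kappa(s)\ge M_E(s)/2t$ for $s\le t$. We prove the rest in three steps.

*The equilibrium state.* The norm $\lambda(u)$ of $\mathcal T$ is continuous and nondecreasing in $u$. It satisfies $\lambda(0)\le1$ and tends to infinity. Define $u_c=\sup\{u:\lambda(u)\le1\}$.

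The operator $\mathcal T-K$ is Hilbert–Schmidt. For $u>u_c$, therefore, $\lambda$ is a simple isolated eigenvalue. It gives a positive even solution of $\lambda\psi_u=e^{-U}K\psi_u$ that vanishes at infinity.

We use a maximum principle. Let $v$ be continuous and vanish at infinity. Suppose $v\le0$ on $[-R_0,R_0]$, and $v\le\theta Kv$ outside this interval for a function $0<\theta<1$. Then $v\le0$, since a positive maximum would violate the second inequality.

Choose $R_0$ with $U>0$ for $|q|>R_0$. For $u>u_c$, take $\eta>0$ with $e^{\eta^2/2}\le\lambda$. Then $Ke^{-\eta|q|}\le\lambda e^{-\eta|q|}$, and the principle gives $\psi_u\le Ce^{-\eta|q|}$. Thus $\langle q_0^2\rangle<\infty$, and the spectral gap bounds $M_D$ as in Theorem 1.

To reach $u_c$, use Taylor expansion:

$$K\omega^{s/2}-e^U\omega^{s/2}=\big[\tfrac12s(s+1)-g\big]|q|^{-s-2}+O(|q|^{-s-4}).$$

Hence $\varphi_\pm=\omega^{a/2}\pm\frac12\omega^{(a+1)/2}$ satisfy $K\varphi_-\le e^U\varphi_-$ and $K\varphi_+\ge e^U\varphi_+$ for $|q|>R_0$. One large $R_0$ works for all $u\in[u_c,u_c+1]$.

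Normalize $\max_{|q|\le R_0}\psi_u=1$. The principle gives $\psi_u\le C\varphi_-$ uniformly in $u$, and the eigenvalue equation gives equicontinuity. Along a sequence $u\downarrow u_c$ we obtain a nonzero, hence positive, solution $\psi$ of (2). A further comparison gives $\psi\ge c\varphi_+$. Therefore $\psi\asymp(1+|q|)^{-a}$.

The rest of this subsection uses only the following properties.

- **(P1)** $\psi$ is even, and $\int_n^{n+1}\psi\,dq\asymp(1+|n|)^{-a}$ for integers $n$.
- **(P2)** For $R=2\cdot10^k$ with $k$ large, $\psi\asymp R^{-a}$, $|U|\le CR^{-2}$ and $|U'|\le CR^{-3}$ on $[R,4R]$.

Property (P1) implies $K\psi\asymp(1+|q|)^{-a}$ and $\pi(|q|>R)\le CR^{-2\gamma}$.

*Upper bound for the stretch.* At $u_c$ a Hardy inequality takes the place of the spectral gap.

**Lemma 2.** *Assume (P1). For each $f\in L^2(\pi)$ there is a constant $f_0$ with*

$$\pi\big(\omega(f-f_0)^2\big)\le C\mathcal E(f). \tag{9}$$

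*If $X$ has mean zero and depends only on sites $0,\dots,\ell$, then*

$$\|X\|_*^2\le C\big\langle(1+\ell+q_0^2+q_\ell^2)X^2\big\rangle. \tag{10}$$

*Proof.* Let $f_n$ and $V_n$ be the mean and variance of $f$ under $\psi\,dq$ normalized on $[n,n+1)$. Keeping only equal and adjacent cells in $\mathcal E$ gives

$$\mathcal E(f)\ge c\sum_n(1+|n|)^{-2a}\big[V_n+(f_{n+1}-f_n)^2\big].$$

The left side of (9) is at most $C\sum_n(1+|n|)^{-2a-2}[V_n+(f_n-f_0)^2]$. For $n>0$ insert $(f_n-f_0)^2\le n\sum_{i=0}^{n-1}(f_{i+1}-f_i)^2$, and exchange the sums. Treating $n<0$ in the same way proves (9).

If $\pi(h)=0$, then (9) gives $(h,f)_\pi^2\le C\pi(h^2/\omega)\mathcal E(f)$. Choose $f=(1+\eta-P)^{-1}h$ and let $\eta\downarrow0$. This yields

$$\sum_{d\ge0}(h,P^dh)_\pi\le C\pi(h^2/\omega).$$

Covariances of $X$ at distances up to $\ell$ are bounded by $\langle X^2\rangle$. At distance $\ell+d$, $d\ge1$, the covariance is $(h_1,P^dh_2)_\pi$, where $h_1=\langle X|q_\ell\rangle$ and $h_2=\langle X|q_0\rangle$. Since $P\ge0$, its absolute value is at most $\frac12\sum_{n=1,2}(h_n,P^dh_n)_\pi$. Summation and Jensen's inequality prove (10). ∎

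Take $G=q_0\,\xi(q_0/\sqrt t)$, where $\xi$ is smooth and even, equals one on $[-1,1]$, and vanishes outside $[-2,2]$. Then $\langle G\rangle=0$, and (10) gives $\|G\|_*^2\le Ct^{2-\gamma}$. The remainder is $p_0-LG=p_0(1-G'(q_0))$. Its second factor is bounded and vanishes for $|q_0|\le\sqrt t$, so (5) gives $\|p_0-LG\|_*^2\le Ct^{-\gamma}$. By (6),

$$M_D(t)\le Ct^{2-\gamma}\qquad(t\ge1). \tag{11}$$

*Lower bounds for energy and stretch.* We need a slowly changing observable that detects a bubble on the sites $0,\dots,\ell$. A cutoff on $\min_iq_i$ would change too fast. We use instead a functional of Garsia–Rodemich–Rumsey type [23]:

$$Y=\frac1{\ell^2}\sum_{0\le i<n\le\ell}\frac{(q_n-q_i)^6}{(n-i)^3},\qquad\bar q=\frac1{\ell+1}\sum_{i=0}^\ell q_i.$$

Let $\Omega'\subset\Omega$ be intervals of sites with $|\Omega'|\ge|\Omega|/3$. By Jensen's inequality, the averages of $q$ over them differ by at most $(6|\Omega|\ell^2Y)^{1/6}$. Successive halving down to one site gives

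$$\max_{0\le i\le\ell}|q_i-\bar q|\le C_1Y^{1/6}\sqrt\ell .$$

For large $\ell$, let $R\asymp\sqrt\ell$ be the smallest number $2\cdot10^k$ exceeding $C_1480^{1/6}\sqrt\ell$. Define

$$\Phi=\xi(Y/240)\,\xi(4\bar q/R-10),$$

where from now on $0\le\xi\le1$. On the support of $\Phi$ we have $\bar q\in[2R,3R]$ and $Y\le480$. Thus all of $q_0,\dots,q_\ell$ lie in $[R,4R]$.

Let $\mathsf E$ be the expectation under which the $p_i$ and $D_i$ are independent standard Gaussians and $\bar q$ is independently uniform on $[2R,3R]$. By (P2), $|\sum_iU(q_i)|\le C$ on the support of $\Phi$. Equation (3) therefore gives

$$\langle X\rangle\asymp\ell^{-\gamma}\,\mathsf EX \tag{12}$$

for every $X\ge0$ that depends on sites $0,\dots,\ell$ and vanishes off this support.

For either current, choose

$$F=\Phi A,\qquad A=\sum_{i=1}^{\ell-1}w_iI_i,\qquad w_i=\frac{\min(i,\ell-i)}\ell .$$

Since $\mathsf EY\le15$, the event $Y>240$ has Gaussian probability at most $1/16$. Cauchy–Schwarz then gives $\mathsf E[c_i^2;Y\le240]\ge1/4$ for both choices of $c_i$. Hence

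$$\sum_i\langle I_iF\rangle=\sum_iw_i\langle c_i^2\Phi\rangle\ge c\ell^{1-\gamma},\qquad\mathsf EF^2\le C\ell. \tag{13}$$

It remains to estimate $LF=\Phi\,LA+A\,L\Phi$. The equations of motion give

$$LI_i=X_i-X_{i-1}-c_iU'(q_i),$$

where $X_i=D_i$ for stretch and $X_i=-\frac12(D_i^2-1+p_ip_{i+1})$ for energy. In each case the $X_i$ are centered and orthogonal under $\mathsf E$. Summing by parts, and using $|w_{i+1}-w_i|\le1/\ell$ and (P2), we obtain

$$\mathsf E(\Phi\,LA)^2\le C/\ell+C(\ell R^{-3})^2\le C/\ell .$$

For the other term write $\partial_i=\partial/\partial q_i$. Minkowski's inequality gives

$$\big(\mathsf E|\partial_iY|^4\big)^{1/4}\le C\ell^{-2}\sum_{n\ne i}|n-i|^{-1/2}\le C\ell^{-3/2}.$$

Also $\partial_i(\bar q/R)\le C\ell^{-3/2}$, so $\partial_i\Phi$ obeys the same $L^4$ bound. Given the positions, $A$ and $L\Phi=\sum_ip_i\partial_i\Phi$ are centered Gaussians. Therefore

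$$\mathsf E(A\,L\Phi)^2\le3\,\mathsf E\Big[\sum_iw_i^2c_i^2\sum_n(\partial_n\Phi)^2\Big]\le C/\ell .$$

Both $F$ and $LF$ have mean zero in the Gibbs state. They depend on sites $0,\dots,\ell$, and vanish unless $|q_0|,|q_\ell|\le4R$. Equations (10) and (12) give

$$\|F\|_*^2\le C\ell^{2-\gamma},\qquad\|LF\|_*^2\le C\ell^{-\gamma}.$$

Inserting these bounds and (13) into (7), we find for both energy and stretch

$$c\,\ell^{1-\gamma/2}\le\frac\ell t\sqrt{M(t)}+m(t) \tag{14}$$

for all $t>0$ and all large $\ell$.

With $\ell=\lceil t\rceil$ and $\sqrt{M(t)}\le2m(t)$, this proves $\overline M(t)\ge ct^{2-\gamma}$. For the stretch, (11) gives $m(t)\le Ct^{1-\gamma/2}$. Choosing $\ell$ to be a large constant multiple of $t$ in (14) then gives $M_D(t)\ge ct^{2-\gamma}$. This completes the proof of Theorem 2. ∎

### C. Inverse-square lattice with traps

An upper bound on energy transport also requires control of the anharmonic regions between bubbles. We obtain it by adding narrow wells, or traps, to the potential. A particle deep in a trap acts as a wall for a long time. The walls play the part of the insulating regions of Ref. [15], but here they arise in a homogeneous system.

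Fix $\gamma\in(0,2)$, and put $a=\gamma+1/2$ and $\psi_0=\omega^{a/2}$. For $k\ge1$ let

$$b_k=10^k,\qquad\varepsilon_k=e^{-b_k-\sqrt{b_k}},\qquad\Gamma_k(q)=\exp\Big[b_k-\frac{(|q|-b_k)^2}{2\varepsilon_k^2}\Big].$$

The $k$th trap is the set $\big||q|-b_k\big|\le\varepsilon_k\sqrt{2b_k}$. On it $\Gamma_k\ge1\ge\psi_0$. Choose a smooth even cutoff $0\le\zeta_k\le1$, supported in this trap and equal to one for $\big||q|-b_k\big|\le\varepsilon_k\sqrt{b_k}$. Define

$$\psi=\psi_0+\sum_k\zeta_k(\Gamma_k-\psi_0),\qquad U=\log\frac{K\psi}\psi . \tag{15}$$

Then $U$ is smooth and even, and (2) holds by construction.

**Theorem 3.** *For the potential (15), as $t\to\infty$,*

$$M_D(t)\asymp t^{2-\gamma},\qquad M_E(t)=t^{2-\gamma+o(1)}.$$

*Thus $\kappa(t)=t^{\alpha+o(1)}$, where $\alpha=1-\gamma$ can take any value in $(-1,1)$.*

*Static estimates.* The $k$th term added to $\psi_0$ has integral at most $Ce^{-\sqrt{b_k}}$. Hence $K(\psi-\psi_0)$ and its derivatives decay faster than any power. Taylor expansion gives $K\psi_0-\psi_0=O(|q|^{-a-2})$, with derivative $O(|q|^{-a-3})$. These facts imply (P1), (P2), and

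$$|(K\psi)'|\le CK\psi,\qquad\big|\langle D_0^2|q_0\rangle-1\big|=\frac{|(K\psi)''(q_0)|}{K\psi(q_0)}\le C\omega(q_0). \tag{16}$$

Outside the traps $|U|\le C\omega$. In the $k$th trap $|U|\le Cb_k$, and this trap has $\pi$-measure at most $Ce^{-\sqrt{b_k}}$. In particular, $U(q_0)$ has moments of all orders. So does $D_0$, by (P1).

Section II B now gives the assertion about $M_D$, as well as (14). It suffices to prove

$$M_E(t)\le t^{2-\gamma+o(1)}. \tag{17}$$

Indeed, (17) allows us to take $\ell=\lceil t^{1+\delta}\rceil$ in (14), for any $\delta>0$, and absorb $m(t)$. This gives $M_E(t)\ge ct^{2-\gamma-\gamma\delta}$.

*Marks and blocks.* Fix a large $t$. Let $b$ be the smallest $b_k\ge80\log t$, and let $\varepsilon$ be the corresponding width. Put

$$y_i=q_i-b,\qquad e_i=\frac{p_i^2}2+\frac{y_i^2}{2\varepsilon^2},\qquad\chi_i=\chi(e_i).$$

Here $\chi$ is smooth, has bounded derivative, and decreases from one to zero on $[b/4,b/4+1]$. Given the configuration, mark the sites independently with probabilities $\chi_i$. The marks are only a device of the proof. Successive marks delimit *blocks*.

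Where $e_i\le b/4+1$, we have $|y_i|\le\varepsilon\sqrt b$ and $\psi=\Gamma_k$. There the density of $(q_i,p_i)$ is a constant multiple of $K\psi(q_i)e^{b-e_i}$. The set $\{e_i\le E\}$ has area $2\pi\varepsilon E$. Writing $\rho(q_i)=\langle\chi_i|q_i\rangle$ and using $b\le800\log t$, we get

$$\pi(\rho\omega)\ge cb^{-a-2}e^{-\sqrt b}=t^{-o(1)},\qquad\mathbb P\big(\chi'(e_i)\ne0\big)\le Ce^{-b/4}. \tag{18}$$

On the same set, the stiff trap force cancels in the time derivative of $e_i$:

$$L\chi_i=\chi'(e_i)\,p_i\big[D_i-D_{i-1}-(\log K\psi)'(q_i)\big]. \tag{19}$$

*Length of a block.* Put $v=\sqrt{1-\rho}$ and $Q=vPv$. Then $0\le Q\le1$, and

$$(f,(1-Q)f)_\pi=\mathcal E(vf)+\pi(\rho f^2).$$

Equation (9) gives $f_0^2\,\pi(\rho\omega)\le2\pi(\rho f^2)+C\mathcal E(f)$, and so

$$\pi(\omega f^2)\le\frac C{\pi(\rho\omega)}\big[\mathcal E(f)+\pi(\rho f^2)\big].$$

Apply this to $vf$ and add $\pi(\omega\rho f^2)$ to both sides. By (18),

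$$\pi(\omega f^2)\le\Lambda\,(f,(1-Q)f)_\pi,\qquad1\le\Lambda=t^{o(1)}. \tag{20}$$

We draw two consequences. The first is the standard weak Poincaré argument [24]. Let $h_n=Q^nv$, so that $0\le h_n\le1$. Then $z_n=\pi(h_n^2)$ is the probability that $2n+1$ consecutive sites are unmarked. For $R\ge1$,

$$z_n\le2R^2\pi(\omega h_n^2)+CR^{-2\gamma}.$$

Choosing $R=(2C/z_n)^{1/(2\gamma)}$ and using (20) gives

$$z_n-z_{n+1}\ge(h_n,(1-Q)h_n)_\pi\ge c\Lambda^{-1}z_n^{1+1/\gamma}.$$

Thus $z_n\le C(\Lambda/n)^\gamma$. The length $\ell_*$ of the block containing the bond $(0,1)$ consequently satisfies

$$\mathbb P(\ell_*>n)\le C\Lambda^\gamma n^{-\gamma}. \tag{21}$$

Second, (20) and $(1-x)e^x\le1$ imply $0\le e^{\omega/(2\Lambda)}Qe^{\omega/(2\Lambda)}\le1$. Taking powers of this operator gives, for every $n$,

$$\Big\langle\exp\Big[\frac1\Lambda\sum_{i=1}^n\omega(q_i)\Big];\ 1,\dots,n\text{ unmarked}\Big\rangle\le e. \tag{22}$$

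*The trial function.* For a block with ends $0$ and $\ell$, define its corrected energy dipole

$$G_\ell=\sum_{i=1}^{\ell-1}\Big(i-\frac\ell2\Big)\Big[\frac{p_i^2}2+U(q_i)\Big]+\sum_{i=0}^{\ell-1}\Big(i+\frac12-\frac\ell2\Big)\frac{D_i^2}2-\frac\ell2\big(y_0D_0+y_\ell D_{\ell-1}\big).$$

It changes sign under the reflection $i\mapsto\ell-i$. Direct differentiation gives

$$LG_\ell=\sum_{i=0}^{\ell-1}j_i-\frac\ell2\big[y_0(p_1-p_0)+y_\ell(p_\ell-p_{\ell-1})\big]. \tag{23}$$

In (6) we use the smooth local function

$$G=\sum_{\ell\le t}W_\ell G_\ell,\qquad W_\ell=\chi_0\,\chi_\ell\prod_{i=1}^{\ell-1}(1-\chi_i).$$

*Size of $G$.* Let $B_i^+$ be the dipole of the block starting at $i$, and $B_i^-$ that of the block ending at $i$. Set each to zero unless that block exists and has length at most $t$. Then $G$ is the average of $B_0^+$ over the marks, so $\|G\|_*\le\|B_0^+\|_*$.

We use a forward–backward martingale decomposition [25]. The triples $\Xi_i=(q_i,p_i,\text{mark at }i)$ form a reversible Markov chain. Put $\sigma_i=\langle B_i^+|\Xi_i\rangle$. Reflection gives $\langle B_i^-|\Xi_i\rangle=-\sigma_i$.

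The variables $B_i^+-\sigma_i$ are orthogonal. To see this, take $i<n$. The variable at $n$ vanishes unless $n$ is marked, and has mean zero given $(\Xi_r)_{r\le n}$. When $n$ is marked, the variable at $i$ is determined by $(\Xi_r)_{r\le n}$. The variables $B_i^-+\sigma_i$ are orthogonal by reflection.

The sums of $B_i^+$ and of $B_i^-$ agree up to boundary terms. Adding the two orthogonal families therefore gives

$$\|G\|_*^2\le\big\langle(B_0^+)^2\big\rangle. \tag{24}$$

Fix $\delta>0$. Outside an event whose probability decays faster than every power of $t$, the following hold for all $1\le n\le t$.

1. Both $\big|\sum_{i=1}^n(p_i^2-1)\big|$ and $\big|\sum_{i=0}^{n-1}(D_i^2-\langle D_i^2|q_i\rangle)\big|$ are at most $t^\delta\sqrt n$.
2. $|D_{n-1}|\le t^\delta$ and $|U(q_n)|\le t^\delta\omega(q_n)$.
3. If $1,\dots,n$ are unmarked, then $\sum_{i=1}^n\omega(q_i)\le t^\delta$.

The sums in item 1 are martingales whose increments have moments of all orders, so Burkholder's inequality and a union bound apply. In item 2, the bound on $U$ can fail only in traps with $b_k>t^{\delta/4}$. Their total measure is at most $C\exp(-t^{\delta/8})$. Item 3 follows from (22).

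The weights in each sum in $G_\ell$ add to zero, so constants may be subtracted from the summands. Summation by parts, (16) and items 1–3 give

$$|B_0^+|\le Ct^{2\delta}\ell^{3/2}$$

when the block starting at $0$ has length $\ell\le t$. The exceptional event contributes negligibly to (24), because $\langle(B_0^+)^4\rangle\le Ct^9$. Stationarity gives $\mathbb P(\ell_*=\ell)=\ell\langle W_\ell\rangle$. Hence (21) yields

$$\|G\|_*^2\le Ct^{4\delta}\langle\ell_*^2;\ell_*\le t\rangle+C\le Ct^{2-\gamma+5\delta}. \tag{25}$$

*The remainder.* By (23), up to terms of seminorm zero, $I_0-LG$ equals

$$j_0\,\mathbb P(\ell_*>t\,|\,q,p)+\sum_{\ell\le t}\frac\ell2W_\ell\big[y_0(p_1-p_0)+y_\ell(p_\ell-p_{\ell-1})\big]-\sum_{\ell\le t}G_\ell\,LW_\ell .$$

By (19), all three terms are sums of expressions to which (5) applies.

For the first term, Jensen's and Hölder's inequalities and (21) bound the seminorm by $Ct^{-\gamma/2+\delta}$. For the second, $|y_0|,|y_\ell|\le\varepsilon\sqrt b$ gives the bound $Ct^2\varepsilon\sqrt b\le C/t$.

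The third term expands into at most $Ct^2$ summands. Each is $G_\ell L\chi_i$ times a factor bounded by one, and vanishes unless $|y_0|,|y_\ell|\le1$. On that set $G_\ell$ has $L^8$ norm at most $Ct^2$. Hölder's inequality, (16), (18) and (19) bound each summand in $L^2$ by $Ct^2e^{-b/16}$. Their total is at most $Ct^4e^{-b/16}\le C/t$.

It follows that $t\|I_0-LG\|_*\le Ct^{1-\gamma/2+\delta}$. Together with (25) and (6), this proves (17), since $\delta$ is arbitrary. Theorem 3 follows. ∎

## III. Conclusions

All the lattices studied here conserve energy and stretch and do not conserve momentum. In the $\phi^4$ and FK+$\phi^4$ lattices the stretch MSD is bounded at every temperature, which proves the saturation seen in Ref. [9]. In the inverse-square lattice at its unbinding point, with $3/8<g<15/8$, both fields are superdiffusive and the Green–Kubo conductivity diverges. With traps added, every MSD exponent in $(0,2)$ occurs for both fields. The criterion of Das and Dhar therefore fails for energy as well as for stretch, and an on-site potential does not guarantee normal heat conduction.

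The power laws are proved at one critical temperature for each potential, and the trap potential is constructed for the purpose. For the rational potential (8), a matching upper bound on the energy MSD remains open. Our results concern equilibrium transport, so they do not give the size dependence of the conductivity between heat baths. They also leave open the normal diffusion observed in the FK and coupled rotator lattices.
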